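\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Reconstruction of Yang--Mills potentials]{Reconstruction of Yang--Mills potentials from full and partial boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a procedure that reconstructs, up to gauge, the matrix coefficients of the operator $-(\nabla+A)^2+Q$ from its Dirichlet-to-Neumann map on a bounded smooth domain in $\R^n$, $n\ge2$. The coefficients are only assumed bounded. They need not be small, commuting or Hermitian. We also reconstruct them from the measurements between neighborhoods of the front and back faces of the boundary. For Hermitian operators these are the partial data of Kenig, Sj\"ostrand and Uhlmann. This extends the reconstruction theorems of Salo, for scalar magnetic potentials with full data, and of Nachman and Street, for electric potentials with partial data. We use a family of Green's operators of minimal weighted norm, which can be computed from the data. A series formed from these operators converges precisely on the functionals that evaluate solutions at a prescribed interior point. The method therefore avoids the asymptotics of complex geometrical optics solutions and the inversion of a ray transform.
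\end{abstract}

\maketitle

\section{Introduction}
Calder\'on \cite{Cal} raised two questions about the conductivity of a body: whether boundary measurements determine it, and how to compute it from them. For the associated Schr\"odinger operator $-\Delta+q$ in dimension $n\ge3$, Sylvester and Uhlmann \cite{SyU} answered the first question, and Nachman \cite{Na} and Novikov \cite{No} the second. The planar case is due to Bukhgeim \cite{Bu}, and was extended to matrix potentials by Novikov and Santacesaria \cite{NoS}.
\medskip

This paper concerns the operator $-(\nabla+A)^2+Q$, where $A$ is a magnetic potential or, more generally, a matrix valued Yang--Mills potential. Here uniqueness up to gauge is well understood. For scalar operators and $n\ge3$ it was proved by Nakamura, Sun and Uhlmann \cite{NSU} for smooth coefficients, and by Krupchyk and Uhlmann \cite{KrU} for bounded ones. Systems were treated by Eskin \cite{Es}, by Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU} on surfaces, and by Ceki\'c \cite{Ce} on certain manifolds of higher dimension.
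\medskip

Much less is known about reconstruction. Salo \cite{Sa} carried Nachman's method over to scalar operators with $n\ge3$, for full data and magnetic potentials that are at least continuous; see \cite{Cam} for a cylindrical version. His method removes the first order term by conjugating with the exponential of a solution of a $\bar\p$-equation. This device relies on commutativity. For matrices, the corresponding transport equation need not have an invertible solution tending to the identity at infinity, and the uniqueness proof in \cite{Es} compares two operators without computing either.
\medskip

There is a similar gap for partial data. Following Bukhgeim and Uhlmann \cite{BU}, Kenig, Sj\"ostrand and Uhlmann \cite{KSU} proved uniqueness from inputs near the back face of the boundary and outputs near its front face. Magnetic versions are in \cite{DKSU,Ch}. Nachman and Street \cite{NaS} made the result of \cite{KSU} constructive, and Assylbekov \cite{As} gave a reconstruction on admissible manifolds. Both papers assume $A=0$. Recently, uniqueness from one arbitrary boundary patch was proved for $n\ge3$ by OpenAI \cite{OA} for smooth unitary connections of rank two, and by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} for smooth scalar operators. These theorems allow an unknown metric, but they do not provide a reconstruction procedure.
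\medskip

To our knowledge, no reconstruction procedure has been available for general non-commuting $A$, even with full data, or for a first order term with the partial data of \cite{KSU}, even in the scalar case. Our aim is to provide both.
\medskip

We now formulate the problem. Throughout the paper, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$, and
$$
L=-\sum_{j=1}^n(\p_j+A_j)^2+Q,\qquad A_1,\dots,A_n,Q\in L^\infty(\Omega;\C^{N\times N}).
$$
The coefficients are extended by zero to $\R^n$. Functions take values in $\C^N$ unless stated otherwise. The dot product and the duality $\la\cdot,\cdot\ra$ are bilinear. On an open set $U$, the operator $L$ is defined by the form
$$
\fa_U(u,v)=\int_U\sum_j(\p_ju+A_ju)\cdot(\p_jv-A_j^tv)+Qu\cdot v\,dy.
$$
We always assume that $0$ is not a Dirichlet eigenvalue of $L$ in $\Omega$. For $f\in H^{1/2}(\p\Omega)$, let $Pf\in H^1(\Omega)$ be the solution of $Lu=0$ with trace $f$. The Dirichlet-to-Neumann map $\Lambda:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ is given by
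$$
\la\Lambda f,v|_{\p\Omega}\ra=\fa_\Omega(Pf,v),\qquad v\in H^1(\Omega).
$$
For an invertible matrix function $g$, put
$$
A_j^g=g^{-1}A_jg+g^{-1}\p_jg,\qquad Q^g=g^{-1}Qg.
$$
If $g,g^{-1}\in W^{1,p}(\Omega)$ with $p>n$ and $g|_{\p\Omega}=I$, then $(A,Q)$ and $(A^g,Q^g)$ have the same Dirichlet-to-Neumann map. Thus the coefficients can be recovered only up to such a gauge transformation.
\medskip

We need a family of Green's operators. Fix an open ball $D\supset\overline\Omega$ and let $\Omega_e=D\setminus\overline\Omega$. For $\ell\in H^{-1/2}(\p\Omega)$, consider the problem of finding $w\in H^1(\Omega_e)$ such that
\begin{equation}\label{ext}
\int_{\Omega_e}\nabla\phi\cdot\nabla w\,dy+\la\Lambda(\phi|_{\p\Omega}),w|_{\p\Omega}\ra=\la\ell,\phi|_{\p\Omega}\ra,\qquad\phi\in H^1_0(D).
\end{equation}
This says that $w$ is harmonic in $\Omega_e$ and that $\Lambda^tw-\p_\nu w=\ell$ on $\p\Omega$. No condition is imposed on $\p D$. For $\tau\ge1$ write
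$$
\|v\|_{1,\tau,U}^2=\|\nabla v\|_{L^2(U)}^2+\tau^2\|v\|_{L^2(U)}^2.
$$
Given a unit vector $\alpha$, let $G_{\tau\alpha}\ell$ be the solution of \eqref{ext} that minimizes $\|e^{\tau\alpha\cdot y}w\|_{1,\tau,\Omega_e}$. We will see that this defines a bounded linear operator for every $\tau\ge1$. Its definition involves only $\Lambda$ and the Laplacian outside $\Omega$.
\medskip

The first result recovers the values of all solutions at an interior point, up to a change of basis in $\C^N$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{Theorem}\label{th1}
Let $x\in\Omega$ and $\ell\in H^{-1/2}(\p\Omega)$. The series
\begin{equation}\label{series}
E_x(\ell)=\sum_{\tau=1}^\infty\ \sum_{\alpha\in\{\pm e_1,\dots,\pm e_n\}}\tau^{\frac12-n}\,\big\|e^{\tau\alpha\cdot(y-x)}G_{\tau\alpha}\ell\big\|^2_{1,\tau,\Omega_e}
\end{equation}
converges if and only if there is $c\in\C^N$ such that
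\begin{equation}\label{eval}
\la\ell,f\ra=c\cdot(Pf)(x),\qquad f\in H^{1/2}(\p\Omega).
\end{equation}
These functionals form an $N$-dimensional space $\mathcal E_x$. Moreover, let $T_k(x)$ be the positive operator on $H^{-1/2}(\p\Omega)$ whose quadratic form is $\|\ell\|^2$ plus the terms of \eqref{series} with $\tau\le k$. Then $T_k(x)^{-1}$ converges strongly, as $k\to\infty$, to an operator with range $\mathcal E_x$.
\end{Theorem}

Since $T_k(x)\ge I$, every equation that has to be solved is uniquely solvable. In particular, there are no exceptional values of the parameter.
\medskip

Once the solutions are known in the interior, the coefficients can be read off from them.

\begin{Theorem}\label{th2}
From $\Lambda$ one can reconstruct the pair $(A^g,Q^g)$, for some $g$ which is invertible on $\overline\Omega$, belongs to $W^{1,p}(\Omega)$ for all $p<\infty$, and equals $I$ on $\p\Omega$. If $A$ and $Q$ are smooth on $\overline\Omega$, so is $g$. In particular, for $N=1$ one can reconstruct $dA$ and $Q$.
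\end{Theorem}

The procedure consists of Theorem~\ref{th1}, a choice of frame, and the explicit formulas \eqref{values} and \eqref{coeff}. For $n\ge3$ it appears to be new even when $N=1$, since $A$ need not be continuous.
\medskip

To state the partial data result, fix a point $a_0$ in the unbounded component of $\R^n\setminus\overline\Omega$. The back and front faces of the boundary are
$$
\p\Omega_\pm=\{y\in\p\Omega:\pm(y-a_0)\cdot\nu(y)\ge0\}.
$$

\begin{Theorem}\label{th3}
Let $\Gamma_\pm\subset\p\Omega$ be open neighborhoods of $\p\Omega_\pm$. Suppose that we know
\begin{enumerate}
\item[(a)] $\Lambda f$ on $\Gamma_-$ for all $f$ supported in $\Gamma_+$,
\item[(b)] $\Lambda f$ on $\Gamma_+$ for all $f$ supported in $\Gamma_-$.
\end{enumerate}
Then one can reconstruct the full map $\Lambda$, and hence $(A,Q)$ up to gauge as in Theorem~\ref{th2}. If $A_j^*=-A_j$ and $Q^*=Q$, then {\rm(a)} alone suffices.
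\end{Theorem}

The data in (a) are those used in \cite{KSU,NaS}. If $\Omega$ is strictly convex, then $\Gamma_-$ can be any nonempty open set, by taking $a_0$ close to one of its points. Nothing is assumed to be known about the coefficients near the boundary. We do not obtain a reconstruction when inputs and outputs are both confined to one small patch, and we do not study stability.
\medskip

Several ingredients come from earlier work. The construction of Green's operators of minimal norm from Carleman estimates, for use in reconstruction, is due to Nachman and Street \cite{NaS}. Lemma~\ref{dual} is a variant of their duality argument and of \cite[Proposition~6.2]{As}. The convexified weights are those of \cite{KSU,DKSU}, and Carleman estimates in negative Sobolev norms appear in \cite{SaT,KrU,Ch}. The criterion \eqref{series} is related in form to the tests for locating obstacles and sources of Kirsch \cite{Ki}, Ikehata \cite{Ik}, and Kusiak and Sylvester \cite{KuS}. Points are represented by evaluation functionals in \cite{LLS}. Continuation of Green's functions and frames made of solutions are used in the uniqueness proofs of \cite{OA,CFKU}. The new steps are the characterization of point evaluations in Theorem~\ref{th1} and the completion of partial data in Section~\ref{S5}.
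\medskip

The paper is organized as follows. Section~\ref{S2} collects basic facts about solutions and proves the Carleman estimate. In Section~\ref{S3} we construct the Green's operators and bound them on point evaluations. Section~\ref{S4} shows that convergence of \eqref{series} forces $\ell$ to be a point evaluation. In Section~\ref{S5} we continue the partial data to the whole boundary. The main results are proved in Section~\ref{S6}.

\section{The Dirichlet-to-Neumann map and Carleman estimates}\label{S2}
The transpose $L^t$ is the operator with coefficients $(-A^t,Q^t)$. Its Dirichlet problem is uniquely solvable by the Fredholm alternative, and we denote its solution operator by $P'$. We have
\begin{equation}\label{transpose}
\la\Lambda(u|_{\p\Omega}),h\ra=\fa_\Omega(u,P'h),\qquad u\in H^1(\Omega),
\end{equation}
so the Dirichlet-to-Neumann map of $L^t$ is $\Lambda^t$. Every statement below applies to $L^t$ as well as to $L$. The Neumann data of a solution $u$ defined near a part of $\p\Omega$ are always understood weakly, as the functional $v|_{\p\Omega}\mapsto\fa_\Omega(u,v)$.

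Writing $A^2=\sum_jA_j^2$, we have
\begin{equation}\label{form}
\begin{aligned}
\fa_U(u,v)&=\int_U\nabla u\cdot\nabla v+(Q-A^2)u\cdot v\,dy+\fb_U(u,v),\\
\fb_U(u,v)&=\sum_j\int_U A_ju\cdot\p_jv-A_j\p_ju\cdot v\,dy.
\end{aligned}
\end{equation}
Iterating the $W^{1,p}$ estimates for the Laplacian shows that $H^1$ solutions of $Lu=0$ belong to $W^{1,p}_{\rm loc}$ for every $p<\infty$, with local bounds in terms of the $L^2$ norm. Likewise, $Pf\in W^{1,p}(\Omega)$ if $f$ is smooth. By scaling, a solution in $B(x,r)$ with $r\le1$ satisfies
\begin{equation}\label{interior}
r^{n/2}|u(x)|+r\|\nabla u\|_{L^2(B(x,r/2))}\le C\|u\|_{L^2(B(x,r))}.
\end{equation}

Let $\|\cdot\|_{-1,\tau,U}$ be the norm on $H^{-1}(U)$ dual to $\|\cdot\|_{1,\tau,U}$ on $H^1_0(U)$. We omit $U$ when it is clear, and an unlabelled norm of a function is its $L^2$ norm.

\begin{Proposition}\label{carleman}
Let $U\subset\R^n$ be a bounded open set with smooth boundary. Let $\varphi(y)=\alpha\cdot y$ with $|\alpha|=1$, or $\varphi(y)=\pm\log|y-a|$ with $a\notin\overline U$. Suppose that $K\subset\overline U$ is compact and that $\p_\nu\varphi<0$ on $K\cap\p U$. Then there are $C$ and $\tau_0\ge2$ such that
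$$
\|e^{\tau\varphi}u\|_{1,\tau,U}\le C\tau\|e^{\tau\varphi}Lu\|_{-1,\tau,U}
$$
for all $\tau\ge\tau_0$ and all $u\in H^1_0(U)$ supported in $K$.
\end{Proposition}
\begin{proof}
Take $s=\varphi$ as a coordinate. This identifies $U$ conformally with a subset of $\R\times Y$, where $Y=\R^{n-1}$ or $Y=S^{n-1}$. We use the product metric, which changes the norms only by factors independent of $\tau$. After multiplication by a fixed positive smooth function, $L$ becomes $L_0+R$. Here $L_0=-\p_s^2-\Delta_Y$, and $R$ is given by a form with bounded coefficients in which each term contains at most one derivative.

Put $\Phi=\tau s+Ms^2/2$, where $M\ge1$, and take $\tau\ge M$ so large that $\tau/2\le\Phi'\le2\tau$ on $U$. The constants below do not depend on $M$ or $\tau$. Directly from the form of $R$,
\begin{equation}\label{remainder}
\|e^\Phi Re^{-\Phi}v\|_{-1,\tau}\le C\tau^{-1}\|v\|_{1,\tau}.
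\end{equation}
Write $L_\Phi=e^\Phi L_0e^{-\Phi}=S_1+S_2$, with $S_1=L_0-\Phi'^2$ and $S_2=2\Phi'\p_s+M$. For $v\in H^2(U)\cap H^1_0(U)$, integration by parts gives
\begin{align*}
2\Re(S_1v,S_2v)_{L^2}&=4M\|\p_sv\|^2+4M\|\Phi'v\|^2-2\int_{\p U}\p_\nu\Phi\,|\p_\nu v|^2,\\
\Re(L_\Phi v,v)_{L^2}&=\|\nabla v\|^2-\|\Phi'v\|^2.
\end{align*}
Suppose that $v$ vanishes near $Z=\{y\in\p U:\p_\nu\varphi\ge0\}$. The first identity gives $M\tau^2\|v\|^2\le\|L_\Phi v\|^2$, and the second then yields
\begin{equation}\label{L2}
M^{1/2}\|v\|_{1,\tau}\le C\|L_\Phi v\|.
\end{equation}

Now let $v=e^\Phi u$ and $h=L_\Phi v\in H^{-1}(U)$. Choose a smooth $\zeta$ equal to $1$ near $K$ and to $0$ near $Z$. Let $v_1\in H^1_0(U)$ solve $(L_0+\tau^2)v_1=h$, so that $\|v_1\|_{1,\tau}=\|h\|_{-1,\tau}$. Since $\zeta h=h$, the function $v_2=v-\zeta v_1$ satisfies
$$
L_\Phi v_2=-[L_0,\zeta]v_1-(S_2-\Phi'^2-\tau^2)(\zeta v_1).
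$$
The right side has $L^2$ norm at most $C\tau\|h\|_{-1,\tau}$. Hence $v_2\in H^2\cap H^1_0$, and \eqref{L2} applies to it. We obtain
$$
\|v\|_{1,\tau}\le C\tau M^{-1/2}\|L_\Phi v\|_{-1,\tau}.
$$
For a sufficiently large fixed $M$, this absorbs \eqref{remainder}. Finally, multiplication by $e^{\pm Ms^2/2}$ is bounded in the norms involved, uniformly in $\tau$.
\end{proof}

\begin{Corollary}\label{ucp}
A solution of $Lu=0$ in a connected open set is zero if it vanishes on a nonempty open subset. The same holds if it has zero Cauchy data on an open part of $\p\Omega$ adjacent to that set from inside $\Omega$.
\end{Corollary}
\begin{proof}
Suppose that $u=0$ in $B(a,r)$ and that $Lu=0$ near $\overline{B(a,r_2)}$, with $r<r_1<r_2$. Let $\chi\in C_c^\infty(B(a,r_2))$ equal $1$ on $B(a,r_1)$. Apply Proposition~\ref{carleman} to $\chi u$ on the annulus $r/2<|y-a|<r_2$, with $\varphi=-\log|y-a|$. Letting $\tau\to\infty$ gives $u=0$ in $B(a,r_1)$. A chain of balls proves the first assertion. For the second, extend $u$ by zero across the given part of $\p\Omega$.
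\end{proof}

By a \emph{frame} on an open subset of $\Omega$ we mean an invertible matrix $F=(Pf_1,\dots,Pf_N)$ with smooth boundary values $f_i$.

\begin{Lemma}\label{frames}
Every $x\in\Omega$ has a neighborhood with a frame $F$. For any frame $F$ near $x$, the functions $v=F^{-1}Pf$ belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and
\begin{equation}\label{framegauge}
\Delta v+2\sum_jA_j^F\p_jv=0,\qquad Q^F=\sum_j\big(\p_jA_j^F+(A_j^F)^2\big).
\end{equation}
As $f$ ranges over smooth functions, $\nabla v(x)$ takes all values in $\C^{nN}$.
\end{Lemma}
\begin{proof}
Let $B=B(x,r)$ have closure in $\Omega$. We first recall why the functions $Pf|_B$ are dense, in $L^2(B)$, among the $H^1(B)$ solutions. Suppose that $h\in L^2(B)$ annihilates all of them, and solve $L^tz=h$ with $z\in H^1_0(\Omega)$. By Green's formula the Neumann data of $z$ vanish. Corollary~\ref{ucp} gives $z=0$ in $\Omega\setminus\overline B$. Hence $z\in H^1_0(B)$, and $\int_Bh\cdot u=\fa_B(u,z)=0$ for every solution $u\in H^1(B)$. This proves density. By interior regularity the approximation also holds in $W^{1,p}_{\rm loc}(B)$.

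When $B$ is rescaled to the unit ball, the coefficients of $L$ tend to zero in $L^\infty$ as $r\to0$. The value at the center of the solution with constant boundary value $c$ therefore tends to $c$. By density, the values $Pf(x)$ span $\C^N$, so a frame exists.

In the gauge $F$ the constant vectors are solutions. This is the second identity in \eqref{framegauge}. Substituting it into \eqref{form} shows that $L(Fv)=0$ is equivalent to the first one. Since $A^F$ and $\nabla v$ lie in $L^p_{\rm loc}$ for all $p<\infty$, we have $v\in W^{2,p}_{\rm loc}$. For the same reason, the approximation above holds in $C^1_{\rm loc}$ after multiplication by $F^{-1}$.

Finally, fix $p>n$. The rescaled coefficient $A^F$ tends to zero in $L^p$ as $r\to0$. Thus the rescaled solutions of \eqref{framegauge} with linear boundary values converge to those linear functions in $W^{2,p}$, and so in $C^1$. Their gradients at the center span $\C^{nN}$ for small $r$. Density completes the proof.
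\end{proof}

\section{The Green's operators}\label{S3}
In this section and the next, $x\in\Omega$ is fixed, $\alpha$ is a unit vector, and $s=\alpha\cdot(y-x)$. Functions in $H^1_0(D)$ are extended by zero. We need two refinements of the Carleman estimate in which the powers of $\tau$ are controlled precisely.

\begin{Lemma}\label{linear}
There are $C$ and $\tau_0$ with the following property. Let $\tau\ge\tau_0$ and $u\in H^1_0(D)$, and put $v=e^{\tau s}u$ and $\mu=\|e^{\tau s}Lu\|_{-1,\tau,\R^n}$. Then
\begin{equation}\label{slices}
\tau^{-1}\|v\|_{1,\tau}+\sup_t\|v\|_{L^2(\{s=t\})}\le C\mu.
\end{equation}
If in addition $Lu=0$ in $\Omega$, then
\begin{equation}\label{point}
|u(x)|\le C\tau^{\frac n2-1}(\log\tau)^{1/2}\mu.
\end{equation}
\end{Lemma}
\begin{proof}
Proposition~\ref{carleman}, in a ball containing $\overline D$, gives $\|v\|_{1,\tau}\le C\tau\mu$. As in \eqref{remainder}, it follows that $\|e^{\tau s}\Delta u\|_{-1,\tau}\le C\mu$. Let $\xi=(\sigma,\eta)$ be the Fourier variable, with $\sigma$ dual to $s$. The symbol of $-e^{\tau s}\Delta e^{-\tau s}$ is
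$$
(|\eta|+\tau-i\sigma)(|\eta|-\tau+i\sigma),
$$
and the first factor has modulus at least $(\tau^2+|\xi|^2)^{1/2}$. Consequently
\begin{equation}\label{X}
\int m(\xi)|\widehat v(\xi)|^2\,d\xi\le C\mu^2,\qquad m(\xi)=1+\sigma^2+(|\eta|-\tau)^2.
\end{equation}
In particular $\|v\|+\|\p_sv\|\le C\mu$, which completes the proof of \eqref{slices}.

Split $v=v_1+v_2$ into the frequencies $|\xi|\le4\tau$ and $|\xi|>4\tau$. We have
$$
\int_{|\xi|\le4\tau}m^{-1}\,d\xi\le C\tau^{n-2}\log\tau,\qquad m\ge9\tau^2\quad\text{for }|\xi|>4\tau.
$$
Thus \eqref{X} gives $\|v_1\|_{L^\infty}\le C\tau^{n/2-1}(\log\tau)^{1/2}\mu$ and $\|v_2\|\le C\tau^{-1}\mu$. Hence
$$
\|u\|_{L^2(B(x,1/\tau))}\le C\|v\|_{L^2(B(x,1/\tau))}\le C\tau^{-1}(\log\tau)^{1/2}\mu.
$$
Now \eqref{point} follows from \eqref{interior} with $r=1/\tau$.
\end{proof}

\begin{Proposition}\label{green}
Problem \eqref{ext} is solvable for every $\ell\in H^{-1/2}(\p\Omega)$. For every $\tau\ge1$, the operator $G_{\tau\alpha}:H^{-1/2}(\p\Omega)\to H^1(\Omega_e)$ is well defined, linear and bounded. If $\ell$ has the form \eqref{eval}, then
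\begin{equation}\label{upper}
\|e^{\tau s}G_{\tau\alpha}\ell\|_{1,\tau,\Omega_e}\le C|c|\,\tau^{\frac n2-1}(\log\tau)^{1/2},\qquad\tau\ge\tau_0.
\end{equation}
\end{Proposition}
\begin{proof}
Let $\mathcal U=\{u\in H^1_0(D):Lu=0\text{ in }\Omega\}$. For $\tau\ge\tau_0$, let $\kappa$ be the least constant such that
$$
|\la\ell,u|_{\p\Omega}\ra|\le\kappa\,\|e^{-\tau s}Lu\|_{-1,\tau,\R^n},\qquad u\in\mathcal U.
$$
By \eqref{slices} for the direction $-\alpha$, we have $\kappa\le C_\tau\|\ell\|_{H^{-1/2}}$. If $\ell$ has the form \eqref{eval}, then \eqref{point} bounds $\kappa$ by the right side of \eqref{upper}.

By the Hahn--Banach theorem there is a function $w$ with $\|e^{\tau s}w\|_{1,\tau,\R^n}\le\kappa$ such that, for $u\in\mathcal U$,
$$
\la\ell,u|_{\p\Omega}\ra=\fa_D(u,w)=\int_{\Omega_e}\nabla u\cdot\nabla w\,dy+\la\Lambda(u|_{\p\Omega}),w|_{\p\Omega}\ra.
$$
Every $\phi\in H^1_0(D)$ agrees on $\Omega_e$ with an element of $\mathcal U$. Hence $w|_{\Omega_e}$ solves \eqref{ext}.

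The solutions of \eqref{ext} form a closed affine subspace of $H^1(\Omega_e)$, which does not depend on $\tau$. In any of our equivalent Hilbert norms, its element of least norm is the unique solution orthogonal to the solutions with $\ell=0$. This element depends linearly on $\ell$, and its norm is at most that of $w|_{\Omega_e}$. All the assertions follow.
\end{proof}

If a solution $w$ of \eqref{ext} is extended into $\Omega$ by $P'(w|_{\p\Omega})$, then $w\in H^1(D)$, and \eqref{transpose} gives
\begin{equation}\label{layer}
\fa_D(\phi,w)=\la\ell,\phi|_{\p\Omega}\ra,\qquad\phi\in H^1_0(D).
\end{equation}
In other words, $w$ solves the transposed equation with the source $\ell$ placed on $\p\Omega$.

\section{Point sources}\label{S4}
We now prove the converse to \eqref{upper}. The solutions $G_{\tau\alpha}\ell$ will be shown to converge in half-spaces with $x$ on their boundary. The limits fit together into a solution with a single singular point, and the exponent in \eqref{series} allows only a simple point source there.

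\begin{Proposition}\label{source}
If $E_x(\ell)<\infty$, then $\ell$ has the form \eqref{eval}.
\end{Proposition}
\begin{proof}
\emph{Step 1: convergence in half-spaces.} Fix $\alpha\in\{\pm e_1,\dots,\pm e_n\}$. Let $w_\tau$ be $G_{\tau\alpha}\ell$, extended to $D$ as in \eqref{layer}, and put $\mu_\tau=\|e^{\tau s}w_\tau\|_{1,\tau,\Omega_e}$. By assumption,
\begin{equation}\label{mu}
\sum_\tau\tau^{\frac12-n}\mu_\tau^2<\infty.
\end{equation}
The difference $z_\tau=w_{\tau+1}-w_\tau$ solves $L^tz_\tau=0$ in $D$. Choose $\chi\in C_c^\infty(D)$ equal to $1$ near $\overline\Omega$. Then $L^t(\chi z_\tau)=-[\Delta,\chi]z_\tau$ is supported in $\Omega_e$. The weights $e^{\tau s}$ and $e^{(\tau+1)s}$ differ by a fixed smooth factor, so
$$
\|e^{\tau s}L^t(\chi z_\tau)\|_{-1,\tau}\le\tau^{-1}\|e^{\tau s}[\Delta,\chi]z_\tau\|\le C\tau^{-1}(\mu_\tau+\mu_{\tau+1}).
$$
For $\tau\ge\tau_0$, the estimate \eqref{slices} for $L^t$ gives
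\begin{equation}\label{increments}
\begin{aligned}
\|e^{\tau s}\chi z_\tau\|_{1,\tau}&\le C(\mu_\tau+\mu_{\tau+1}),\\
\|\chi z_\tau\|_{L^2(\{s=t\})}&\le C\tau^{-1}(\mu_\tau+\mu_{\tau+1})e^{-\tau t}.
\end{aligned}
\end{equation}

By \eqref{mu}, $\mu_\tau$ grows at most polynomially. For every $\varepsilon>0$, the first bound therefore shows that $w_\tau$ converges in $H^1(\Omega\cap\{s>\varepsilon\})$. The definition of $\mu_\tau$ shows that $w_\tau\to0$ in $H^1(\Omega_e\cap\{s>\varepsilon\})$. We obtain a limit $w^\alpha$ in $D\cap\{s>0\}$. It vanishes in $\Omega_e$ and satisfies \eqref{layer} for test functions supported in $D\cap\{s>0\}$.

We next sum the second bound in \eqref{increments}. The first term of the telescoping series is a fixed $H^1$ function, whose $L^2$ norms on the slices are bounded. By \eqref{mu} and the Cauchy--Schwarz inequality, for $0<t<1$,
\begin{equation}\label{growth}
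\|w^\alpha\|_{L^2(D\cap\{s=t\})}\le C+C\Big(\sum_\tau\tau^{n-\frac52}e^{-2\tau t}\Big)^{1/2}\le Ct^{\frac34-\frac n2}.
\end{equation}
Here we used $n\ge2$.
\medskip

\emph{Step 2: gluing.} The $2n$ half-spaces cover $\R^n\setminus\{x\}$. The intersection of two of them with $D$ is convex, and it meets $\Omega_e$ unless it is empty. On this intersection, $w^\alpha-w^{\alpha'}$ solves the homogeneous transposed equation and vanishes in $\Omega_e$. By Corollary~\ref{ucp} it is zero. Thus the limits define a function $w\in H^1_{\rm loc}(D\setminus\{x\})$ that vanishes in $\Omega_e$ and satisfies \eqref{layer} whenever $\phi$ vanishes near $x$.
\medskip

\emph{Step 3: the singularity.} For small $r$, let $\mathcal R_r=\{r<|y-x|<2r\}$. This annulus is covered by the $2n$ slabs $r/\sqrt n\le s\le2r$. Integrating \eqref{growth} in $t$, and then using \eqref{interior} on small balls, we get
$$
r^{-1}\|w\|_{L^2(\mathcal R_r)}+\|\nabla w\|_{L^2(\mathcal R_r)}\le Cr^{\frac14-\frac n2}.
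$$
Let $p=8n$ and let $p'$ be the conjugate exponent. H\"older's inequality gives
$$
r^{-1}\|w\|_{L^{p'}(\mathcal R_r)}+\|\nabla w\|_{L^{p'}(\mathcal R_r)}\le Cr^{\frac14-\frac np}=Cr^{1/8}.
$$
Summing over dyadic $r$, we see that $|y-x|^{-1}w$ and $\nabla w$ belong to $L^{p'}$ near $x$. Cutting off small balls about $x$ then shows that $w\in W^{1,p'}$ in a full neighborhood of $x$.

Consider the functional
$$
\phi\mapsto\la\ell,\phi|_{\p\Omega}\ra-\fa_D(\phi,w),
$$
defined for those $\phi\in H^1_0(D)$ that belong to $W^{1,p}$ near $x$. It is zero if $\phi$ vanishes near $x$. Since $p>n$, any $\phi$ with $\phi(x)=0$ is a limit of such functions in $W^{1,p}$ near $x$, by Morrey's inequality and a cutoff. Hence the functional equals $c\cdot\phi(x)$ for some $c\in\C^N$.

Finally, take $\phi\in H^1_0(D)$ with $\phi=Pf$ in $\Omega$. The function $w$ is the sum of an $H^1_0(\Omega)$ function and a $W^{1,p'}$ function supported near $x$. Both can be approximated by test functions in $\Omega$, and $L\phi=0$ there. Therefore $\fa_D(\phi,w)=0$, and $\la\ell,f\ra=c\cdot(Pf)(x)$.
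\end{proof}

\section{Continuation of partial data}\label{S5}
In this section we assume that the data (a) and (b) of Theorem~\ref{th3} are given. Taken together, they also give the same data for $\Lambda^t$.

Choose $\chi_\pm\in C_c^\infty(\Gamma_\pm)$ equal to $1$ near $\p\Omega_\pm$. There is an open ball $\mathcal B$ about $a_0$, with closure disjoint from $\overline\Omega$, such that $\chi_\pm=1$ near $\{\pm(y-a)\cdot\nu\ge0\}$ for every $a\in\mathcal B$. We write $\varphi=\varphi_a=\log|y-a|$ for $a\in\mathcal B$, and $\|\cdot\|_{\pm1/2}$ for the norms in $H^{\pm1/2}(\p\Omega)$. Each statement below remains true when $(\varphi,\Gamma_+,\Gamma_-)$ is replaced by $(-\varphi,\Gamma_-,\Gamma_+)$, with the same proof.

\subsection{Weighted estimates for Cauchy data}

\begin{Lemma}\label{boundary}
For $\tau\ge1$ and $f\in H^{1/2}(\p\Omega)$,
$$
\|e^{\tau\varphi}Pf\|_{1,\tau,\Omega}+\|e^{\tau\varphi}\Lambda f\|_{-1/2}\le C\tau^3\big(\|e^{\tau\varphi}f\|_{1/2}+\|e^{\tau\varphi}\chi_+\Lambda f\|_{-1/2}\big).
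$$
\end{Lemma}
\begin{proof}
For bounded $\tau$ this follows from the boundedness of $P$. Let $\tau$ be large, and let $\mathcal N$ be the sum in parentheses. Choose a small smooth function $\rho\ge0$ on $\p\Omega$, positive on $\{\p_\nu\varphi\ge0\}$ and supported in $\{\chi_+=1\}$. Put
$$
U=\Omega\cup\{y+t\nu(y):y\in\p\Omega,\ 0\le t<\rho(y)\}.
$$
Then $U$ is smooth, $a\notin\overline U$, and $\p_\nu\varphi<0$ on $\overline\Omega\cap\p U$.

Fix a bounded extension operator $\Ext:H^{1/2}(\p\Omega)\to H^1(\Omega)$. Let $u_1=e^{-\tau\varphi}\Ext(e^{\tau\varphi}f)$, and extend $u_0=Pf-u_1\in H^1_0(\Omega)$ by zero. The trace on $\p\Omega$ of any $\phi\in H^1_0(U)$ is supported in $\{\chi_+=1\}$, so
$$
\fa_U(u_0,\phi)=\la\chi_+\Lambda f,\phi|_{\p\Omega}\ra-\fa_\Omega(u_1,\phi).
$$
Since $\|e^{\tau\varphi}u_1\|_{1,\tau}\le C\tau\mathcal N$, this gives $\|e^{\tau\varphi}Lu_0\|_{-1,\tau,U}\le C\tau\mathcal N$. Proposition~\ref{carleman}, with $K=\overline\Omega$, yields $\|e^{\tau\varphi}Pf\|_{1,\tau}\le C\tau^2\mathcal N$. The remaining bound follows from
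$$
|\la e^{\tau\varphi}\Lambda f,h\ra|=|\fa_\Omega(Pf,e^{\tau\varphi}\Ext h)|\le C\tau\|e^{\tau\varphi}Pf\|_{1,\tau}\|h\|_{1/2}.\qedhere
$$
\end{proof}

\begin{Lemma}\label{dual}
For $\tau\ge1$ and $f\in H^{1/2}(\p\Omega)$, there is $\beta\in H^{1/2}(\p\Omega)$ with support in $\supp\chi_-$ such that
$$
\|e^{\tau\varphi}\beta\|_{1/2}+\|e^{\tau\varphi}\Lambda(f-\beta)\|_{-1/2}\le C\tau^3\|e^{\tau\varphi}f\|_{1/2}.
$$
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{boundary} to $L^t$ and $-\varphi$. For all $h\in H^{1/2}(\p\Omega)$ we get
$$
|\la\Lambda f,h\ra|\le C\tau^3\|e^{\tau\varphi}f\|_{1/2}\big(\|e^{-\tau\varphi}h\|_{1/2}+\|e^{-\tau\varphi}\chi_-\Lambda^th\|_{-1/2}\big).
$$
By the Hahn--Banach theorem there are $b_1\in H^{-1/2}$ and $b_2\in H^{1/2}$, of norm at most $C\tau^3\|e^{\tau\varphi}f\|_{1/2}$, with
$$
\la\Lambda f,h\ra=\la b_1,e^{-\tau\varphi}h\ra+\la e^{-\tau\varphi}\chi_-\Lambda^th,b_2\ra.
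$$
Put $\beta=\chi_-e^{-\tau\varphi}b_2$. Then $\Lambda(f-\beta)=e^{-\tau\varphi}b_1$.
\end{proof}

\subsection{Recovery away from the diagonal}
The next result allows us to move the place where the output is observed.

\begin{Proposition}\label{move}
Let $t\in\R$, and let $f\in C^\infty(\p\Omega)$ be supported in $\{\varphi<t\}$. Let $V\subset\Gamma_+\cap\{\varphi>t\}$ be open and connected, and let $V_0\subset V$ be open and nonempty. Then $\Lambda f|_V$ can be computed from $\Lambda f|_{V_0}$ and the given data, by solving a linear least squares problem.
\end{Proposition}
\begin{proof}
Let $\mathcal X$ be the Hilbert space of sequences $b=(b_\tau)_{\tau=1}^\infty$ in $H^{1/2}(\p\Omega)$, with $\supp b_\tau\subset\supp\chi_-$, for which
$$
\|b\|_{\mathcal X}^2=\sum_\tau\Big(\|e^{\tau(\varphi-t)}b_\tau\|_{1/2}^2+\|e^{\tau(\varphi-t)}\chi_+\Lambda b_\tau\|_{-1/2}^2\Big)<\infty.
$$
This norm is known from the data. By Lemma~\ref{boundary}, the series $u_b=\sum_\tau Pb_\tau$ converges in $H^1(\Omega\cap\{\varphi>t+\varepsilon\})$ for each $\varepsilon>0$, and its sum depends continuously on $b$. Thus $u_b$ is a solution in $\Omega\cap\{\varphi>t\}$. Its Cauchy data on $V$ are $\sum_\tau b_\tau$ and $\sum_\tau\Lambda b_\tau$, which are known since $V\subset\Gamma_+$.

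Impose the conditions
\begin{equation}\label{constraint}
\sum_\tau b_\tau=0,\qquad\sum_\tau\Lambda b_\tau=\Lambda f\qquad\text{on }V_0.
\end{equation}
They define a closed affine subspace of $\mathcal X$. To see that it is nonempty, let $\beta_\tau$ be given by Lemma~\ref{dual}, and put $\beta_0=0$. By the support assumption on $f$, there is $\delta>0$ such that
$$
\|e^{\tau(\varphi-t)}\beta_\tau\|_{1/2}+\|e^{\tau(\varphi-t)}\Lambda(f-\beta_\tau)\|_{-1/2}\le Ce^{-\delta\tau},\qquad\tau\ge1.
$$
Hence $b_\tau=\beta_\tau-\beta_{\tau-1}$ defines an element of $\mathcal X$. It satisfies \eqref{constraint}, because $\beta_\tau\to0$ and $\Lambda\beta_\tau\to\Lambda f$ on $\{\varphi>t\}$.

Now let $b$ be the element of least norm satisfying \eqref{constraint}. Then $u_b-Pf$ has zero Cauchy data on $V_0$. Since $V$ is connected, a single component of $\Omega\cap\{\varphi>t\}$ is adjacent to all of $V$. By Corollary~\ref{ucp}, $u_b=Pf$ in this component. Consequently $\Lambda f=\sum_\tau\Lambda b_\tau$ on $V$.
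\end{proof}

\begin{Proposition}\label{offdiag}
The number $\la\Lambda f,h\ra$ can be computed from the data for all smooth $f$ and $h$ with disjoint supports.
\end{Proposition}
\begin{proof}
By a partition of unity, it suffices to compute the Schwartz kernel of $\Lambda$ near each pair $(y,y')$ with $y\ne y'$. Here the first variable is the output. The kernel is given on $\Gamma_-\times\Gamma_+$ and on $\Gamma_+\times\Gamma_-$. We treat $y,y'\in\Gamma_+$. The case $y,y'\in\Gamma_-$ follows by replacing $\varphi$ with $-\varphi$.

Every component of $\p\Omega$ meets $\Gamma_+\cap\Gamma_-$. Indeed, it does not enclose $a_0$, so the flux of $(y-a_0)/|y-a_0|^n$ through it is zero, and $(y-a_0)\cdot\nu$ must vanish somewhere on it.

It follows that there are disjoint paths $\gamma,\gamma':[0,1]\to\p\Omega$ that start in $\Gamma_-$ and end at $y$ and $y'$, respectively. For $n\ge3$, this holds because a smooth embedded arc does not disconnect a component of $\p\Omega$. For $n=2$, if the two points lie on the same curve, cut it at another point of $\Gamma_-$ and start the paths near the two ends. We may assume that both paths lie in $\Gamma_+$. For if a path leaves $\Gamma_+$, its last point outside $\Gamma_+$ lies in $\Gamma_-$, and we restart it slightly later.

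Map the square $[0,1]^2$ to $\p\Omega\times\p\Omega$ by $\gamma\times\gamma'$. The kernel is known near the images of the left and bottom edges. Two distinct points are separated by $\varphi_a$ for some $a\in\mathcal B$, since the points equidistant from them form a hyperplane. By compactness, we can divide the square into small closed cells $I\times I'$ with the following property: for each cell there are $a\in\mathcal B$ and $t\in\R$ such that $\gamma(I)$ and $\gamma'(I')$ lie strictly on opposite sides of $\{\varphi_a=t\}$.

Suppose that the kernel is known near the images of the left and bottom edges of a cell. If $\varphi_a>t$ on $\gamma(I)$, apply Proposition~\ref{move} to all $f$ supported near $\gamma'(I')$. We take for $V$ a connected neighborhood of $\gamma(I)$, and for $V_0$ a neighborhood of its initial point. This gives the kernel near $\gamma(I)\times\gamma'(I')$. If $\varphi_a>t$ on $\gamma'(I')$, use the other edge and apply the proposition to $\Lambda^t$. Going through the cells row by row, we reach $(y,y')$ in finitely many steps.
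\end{proof}

\subsection{Recovery on the diagonal}
Let $P_0$ and $\Lambda_0$ be the solution operator and the Dirichlet-to-Neumann map of the Laplacian. Take a smooth nonnegative partition of unity on $\R^n$ made of the $\mathbb Z^n$-translates of one compactly supported function, and rescale it by $\varepsilon$. Let $\theta_i$ be those members whose support meets $\p\Omega$. There are $O(\varepsilon^{1-n})$ of them. We write $i\sim j$ if the supports of $\theta_i$ and $\theta_j$ have a common point on $\p\Omega$. Each index is related to a bounded number of others.

\begin{Lemma}\label{pv}
For $f,h\in C^\infty(\p\Omega)$,
$$
\la\Lambda f,h\ra=\la\Lambda_0f,h\ra+\lim_{\varepsilon\to0}\sum_{i\not\sim j}\la(\Lambda-\Lambda_0)(\theta_if),\theta_jh\ra.
$$
\end{Lemma}
\begin{proof}
Write $\fb=\fb_\Omega$ and $d=\dist(\cdot,\p\Omega)$. If $u$ is harmonic, interior estimates give $\|d\nabla u\|\le C\|u\|$. With Hardy's inequality, this yields
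$$
|\fb(u,\phi)|+|\fb(\phi,u)|\le C\|u\|\,\|\phi\|_{H^1},\qquad\phi\in H^1_0(\Omega).
$$
By \eqref{form}, the function $z=Pf-P_0f\in H^1_0(\Omega)$ therefore satisfies $\|z\|_{H^1}\le C\|P_0f\|$. Now expand $\la\Lambda f,h\ra=\fa_\Omega(P_0f+z,P_0h)$. Since $\int\nabla z\cdot\nabla P_0h=0$, we obtain
\begin{equation}\label{born}
\big|\la(\Lambda-\Lambda_0)f,h\ra-\fb(P_0f,P_0h)\big|\le C\|P_0f\|\,\|P_0h\|.
\end{equation}

We must show that the sum over $i\sim j$ tends to zero. The scalar functions $\omega_i=P_0\theta_i$ are nonnegative and add up to $1$. Hence
$$
\sum_i\|\omega_i\|^2\le\int_\Omega\max_i\omega_i\,dy\to0,
$$
because $\max_i\omega_i\to0$ at each interior point. By the maximum principle, $|P_0(\theta_if)|\le C\omega_i$, and similarly for $h$. Thus \eqref{born} reduces the problem to the sum
$$
\sum_{i\sim j}\fb\big(P_0(\theta_if),P_0(\theta_jh)\big).
$$

For $i\sim j$, choose a point $y_{ij}=y_{ji}\in\p\Omega$ in both supports, and let $\tilde f=f-f(y_{ij})$. The maximum principle and Dirichlet's principle give
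$$
\|P_0(\theta_i\tilde f)\|\le C\varepsilon\|\omega_i\|,\qquad\|\nabla P_0(\theta_i\tilde f)\|\le C\varepsilon^{\frac n2},\qquad\|\nabla P_0(\theta_if)\|\le C\varepsilon^{\frac n2-1}.
$$
The same bounds hold for $h$ and for constant functions. Replacing $f$ and $h$ by their values at $y_{ij}$ therefore changes the $(i,j)$ term by at most $C\varepsilon^{n/2}(\|\omega_i\|+\|\omega_j\|)$. By the Cauchy--Schwarz inequality, the total change is $O(\varepsilon^{1/2})$. What remains is
$$
\sum_{i\sim j}\sum_{k=1}^n\int_\Omega(\omega_i\p_k\omega_j-\omega_j\p_k\omega_i)\,A_kf(y_{ij})\cdot h(y_{ij})\,dy.
$$
This is zero, since the summand is antisymmetric in $i$ and $j$.
\end{proof}

\section{Proofs of the main results}\label{S6}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $\ell$ has the form \eqref{eval}, then by \eqref{upper} the terms of \eqref{series} are $O(\tau^{-3/2}\log\tau)$, so the series converges. The converse is Proposition~\ref{source}. By Lemma~\ref{frames} the map $c\mapsto\ell$ is injective, so $\dim\mathcal E_x=N$.

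Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H^{-1/2}(\p\Omega)$, and $T_k=T_k(x)$. Since $I\le T_k\le T_{k+1}$, the operators $T_k^{-1}$ decrease strongly to a nonnegative operator $R$. Given $\ell$, put $\ell_k=T_k^{-1}\ell$. For $m\le k$,
$$
(T_m\ell_k,\ell_k)\le(T_k\ell_k,\ell_k)=(\ell,\ell_k)\le\|\ell\|^2.
$$
Letting first $k\to\infty$ and then $m\to\infty$, we get $E_x(R\ell)<\infty$. Hence the range of $R$ lies in $\mathcal E_x$. On the other hand, for $\ell\in\mathcal E_x$,
$$
\|\ell\|^4\le(T_k\ell,\ell)(T_k^{-1}\ell,\ell)\le\big(\|\ell\|^2+E_x(\ell)\big)(T_k^{-1}\ell,\ell).
$$
Thus $R$ is injective on the finite dimensional space $\mathcal E_x$, and its range is all of $\mathcal E_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Theorem~\ref{th1} we know $\mathcal E_x$ for every $x\in\Omega$. We first recover the coefficients in local gauges.

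The matrix $F=(Pf_1,\dots,Pf_N)$ is invertible at $x$ if and only if the map
$$
\mathcal E_x\to\C^N,\qquad\ell\mapsto(\la\ell,f_1\ra,\dots,\la\ell,f_N\ra),
$$
is bijective. This condition can be checked from the data. By Lemma~\ref{frames} it holds for some $f_1,\dots,f_N$, which may be taken from any fixed countable dense family of smooth functions. Wherever it holds, let $\ell_1(x),\dots,\ell_N(x)$ be the basis of $\mathcal E_x$ with $\la\ell_i(x),f_j\ra=\delta_{ij}$. Then \eqref{eval} gives
\begin{equation}\label{values}
(F^{-1}Pf)(x)=\big(\la\ell_i(x),f\ra\big)_{i=1}^N,\qquad f\in H^{1/2}(\p\Omega).
\end{equation}
So all solutions are known in the gauge $F$.

By Lemma~\ref{frames}, we can choose $nN$ of the functions \eqref{values} whose gradients are linearly independent at a given point, and hence near it. Let $W$ be the $N\times nN$ matrix with these columns. Let $\nabla W$ be the square matrix obtained by stacking $\p_1W,\dots,\p_nW$. From \eqref{framegauge},
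\begin{equation}\label{coeff}
(A_1^F,\dots,A_n^F)=-\tfrac12(\Delta W)(\nabla W)^{-1},\qquad Q^F=\sum_j\big(\p_jA_j^F+(A_j^F)^2\big).
\end{equation}
The transition matrices between different frames are known from \eqref{values}. We have thus recovered the connection and the potential on $\Omega$.

It remains to choose one global gauge that equals $I$ on the boundary. Let $f_1,\dots,f_N$ now be the constant basis vectors of $\C^N$. The corresponding matrix $F_0$ is continuous on $\overline\Omega$ and equals $I$ on $\p\Omega$, so it is invertible in a collar. By Lemma~\ref{frames} and compactness, we can add smooth functions $f_{N+1},\dots,f_m$ so that the $N\times m$ matrix $H=(Pf_1,\dots,Pf_m)$ has rank $N$ on $\overline\Omega$.

We look for a smooth $m\times N$ matrix $Z$ on $\overline\Omega$ such that $Z=Z_0=(I,0)^t$ on $\p\Omega$ and $g=HZ$ is invertible. Let $\rho$ be a cutoff supported in the collar and equal to $1$ on $\p\Omega$. Then
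$$
\rho Z_0F_0^{-1}+(1-\rho)H^*(HH^*)^{-1}
$$
is a continuous right inverse of $H$ with boundary value $Z_0$. Any sufficiently close smooth approximation with the same boundary value is admissible. Hence a fixed countable dense family of smooth matrices with this boundary value contains an admissible $Z$. Admissibility can be checked from the data, because in each local frame the matrix
$$
k=F^{-1}g=(F^{-1}H)Z
$$
is known from \eqref{values}.

Fix an admissible $Z$. Then $g\in W^{1,p}(\Omega)$ for all $p<\infty$ and $g=I$ on $\p\Omega$. If $A$ and $Q$ are smooth, so is $g$. On the domain of each frame,
$$
A_j^g=k^{-1}A_j^Fk+k^{-1}\p_jk,\qquad Q^g=k^{-1}Q^Fk,
$$
and the right sides are known. For $N=1$ we have $dA^g=dA$ and $Q^g=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By Proposition~\ref{offdiag}, the data (a) and (b) give every term on the right side of the formula in Lemma~\ref{pv}. This yields $\la\Lambda f,h\ra$ for all smooth $f$ and $h$, and hence $\Lambda$ by density. Theorem~\ref{th2} then gives the coefficients.

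If $A_j^*=-A_j$ and $Q^*=Q$, the coefficients of $L^t$ are the complex conjugates of those of $L$. Therefore
$$
\la\Lambda f,h\ra=\overline{\la\Lambda\overline h,\overline f\ra},
$$
and the data (b) are obtained from the data (a).
\end{proof}

\end{document}
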